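\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Fp{\mathbb{F}_p}
\def\cK{\mathcal{K}}
\def\cE{\mathcal{E}}
\def\rH{\widetilde{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Torsion growth in the homology of tropical moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an exponential factor, the size of the integral homology of the moduli space $\Delta_g$ of stable tropical curves of unit volume in degrees less than $2g-2$, where the reduced homology is all torsion. Its minimal number of generators grows like $g^{g/2}$. For every prime $p$, the rank of the $p$-primary part grows like $g^{g/p}$, provided that $g$ is even when $p$ is odd. We also show that, up to a much smaller error, the mod $p$ homology in this range is computed by moduli of cyclic covers of graphs.
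\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the integral homology of $\Delta_g$, the moduli space of stable tropical curves of genus $g\geq 2$ and volume $1$, when $g$ is large. Chan, Galatius, and Payne identified the reduced rational homology of $\Delta_g$ with the homology of Kontsevich's commutative graph complex and with the top weight cohomology of $\mathcal M_g$ \cite{CGP1}. It vanishes in degrees below $2g-1$ \cite{Willwacher, CGP1}. Borinsky showed that its total dimension is at least $(cg)^g$ for large even $g$ and at least $(cg)^{g/2}$ for large odd $g$, with $c>0$ a constant \cite{Borinsky}.

Much less is known with integer coefficients. Allcock, Corey, and Payne proved that $\Delta_g$ is simply connected and that $\Delta_3\simeq S^5$. With the help of a computer, they found torsion in the homology of $\Delta_4$, including $3$-torsion in degree $5$ \cite{ACP}. They singled out this class as the first example of torsion in the range where the rational homology vanishes. Their example leaves open how much homology lies in that range, which primes occur, and where the classes come from. We answer these questions asymptotically. Consider the finite abelian group
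\[
T_g=\bigoplus_{k\leq 2g-3}\rH_k(\Delta_g;\Z).
\]
The \emph{rank} of a finite abelian group $A$ is its minimal number of generators, and its \emph{$p$-rank} is $\dim (A\otimes\Fp)$.

\begin{theorem}\label{thm:total}
There are constants $0<a<b$ such that, for all sufficiently large $g$, both $\rank T_g$ and $\log|T_g|$ lie between $a^g\,g^{g/2}$ and $b^g\,g^{g/2}$.
\end{theorem}

Every prime contributes at its own super-exponential rate, and the classes are spread over a linear range of degrees.

\begin{theorem}\label{thm:primes}
Let $p$ be a prime.
\begin{enumerate}
\item For all $g\geq 2$, the $p$-rank of $T_g$ is at most $b^g\,g^{g/p}$, where $b$ is an absolute constant.
\item There is a constant $a_p>0$ with the following property. Let $g$ be sufficiently large, and even if $p$ is odd. Then any $2p-1$ consecutive integers in the interval $[\,3g/p+4,\ 2g-3\,]$ include a degree $k$ such that the $p$-rank of $H_k(\Delta_g;\Z)$ is at least $a_p^{\,g}\,g^{g/p}$.
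\end{enumerate}
\end{theorem}

\noindent In particular, super-exponential growth already occurs in degrees that are an arbitrarily small fraction of $g$.

\begin{corollary}\label{cor:alpha}
Fix $0<\alpha<2$. For large even $g$, the rank of $\bigoplus_{k\leq\alpha g}\rH_k(\Delta_g;\Z)$ lies between $e^{-O(g)}g^{\alpha g/6}$ and $e^{O(g)}g^{\alpha g}$.
\end{corollary}

These estimates come from a description of the homology in terms of finite subgroups of $\Out(F_g)$. Let $X$ be the simplicial completion of Outer space with its boundary collapsed to a point. For a subgroup $C<\Out(F_g)$ of order $p$, with normalizer $N$, the fixed locus $X^C$ parametrizes graphs with an action of $C$. Let $L_C$ be the mapping cone of the map of homotopy orbit spaces $X^C_{hN}\to X^C_{h(N/C)}$.

\begin{theorem}\label{thm:structure}
For every prime $p$ and every $k\leq 2g-3$ there is a natural map
\[
\bigoplus_{(C)}\rH_k(L_C;\Fp)\longrightarrow\rH_k(\Delta_g;\Fp),
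\]
with the sum over conjugacy classes of subgroups of order $p$. Its kernel and cokernel have dimension at most $b^g\,g^{g/p^2}$, where $b$ is an absolute constant. The summand indexed by $C$ vanishes if $C$ fixes a cycle pointwise in some invariant graph.
\end{theorem}

The last assertion explains the exponent $1/p$. Most graphs with a symmetry of order $p$ have only a small symmetric piece, and such graphs are far more numerous than $g^{g/p}$. In Section~\ref{sec:fixed} we show that their contributions cancel exactly. What remains are cyclic covers of graphs of genus at most $1+g/p$.

Section~\ref{sec:outer} shows that the homology of $X$ vanishes in low degrees. In Section~\ref{sec:filtration} we combine this with a filtration of $\Delta_g$ by isotropy, which gives Theorem~\ref{thm:structure} and all of the upper bounds. Section~\ref{sec:cyclic} bounds the homology of one space $L_C$ from below, using an Euler characteristic and a characteristic class of the centralizer of $C$. The proofs are completed in Section~\ref{sec:applications}.

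\begin{remark}
When $p$ and $g$ are both odd, we prove only the upper bound in Theorem~\ref{thm:primes}. The quotient graphs that we use then have odd genus, and the Bernoulli number in \eqref{eq:bernoulli} vanishes. The same vanishing accounts for the two cases in Borinsky's theorem. We make no claim about torsion in degrees $2g-2$ and higher.
\end{remark}

\begin{remark}
Several ingredients have precedents. Fixed loci in Outer space were studied by Krsti\'c and Vogtmann \cite{KV}, and normalizers of subgroups of order $p$ are the usual tool for the Farrell cohomology of $\Out(F_g)$; see, e.g., \cite{GH, AP}. Our cone arguments are in the style of those for bridges and cut vertices in \cite{CGV, CGP2}. A cancellation like that of Section~\ref{sec:fixed} appears at the level of Euler characteristics in \cite{CFGP}. The filtration by families of subgroups is standard in equivariant topology. Torsion in the homology of the marked spaces $\Delta_{2,n}$ was found by Chan \cite{Chan}.
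\end{remark}

\section{Marked graphs and Outer space}\label{sec:outer}

Write $F=F_g$ and $\Gamma=\Out(F)$. A \emph{graph of type $(h,n)$} is a finite connected graph with first Betti number $h$ and with $n$ labeled legs, in which every vertex has valence at least $3$. Legs count toward the valence, but they are not edges. A \emph{marking} is a homotopy equivalence from a fixed graph of the same type that respects the ends of the legs, taken up to homotopy relative to these ends. Unless a type is specified, a marked graph has type $(g,0)$. The stabilizer in $\Gamma$ of a marked graph $G$ is the finite group $\Aut(G)$, which acts faithfully on the half-edges.

Outer space \cite{CV} is a union of open simplices $\sigma_G$ of dimension $|E(G)|-1$, one for each marked graph. Adding the missing faces gives the simplicial completion, and these faces form its boundary. Let $X$ be the pointed space obtained by collapsing the boundary. After barycentric subdivision, $X$ is a finite-dimensional $\Gamma$-CW complex with finitely many orbits of cells and with finite stabilizers away from the base point.

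The quotient of the simplicial completion by $\Gamma$ is $\Delta_g$. The image of the boundary is the locus of tropical curves with a vertex of positive weight, which is contractible \cite[Theorem~1.1]{CGP2}. Therefore
\begin{equation}\label{eq:quotient}
X/\Gamma\simeq\Delta_g.
\end{equation}

Let $H<\Gamma$ be finite. By the \emph{cells} of $X^H$ we mean the open simplices $\sigma_G^H$, one for each $H$-invariant marked graph $G$. The cell $\sigma_G^H$ has dimension $|E(G)/H|-1$. Its cellular boundary is the signed sum of the cells of the graphs $G/O$, where $O$ ranges over the orbits of edges that are forests. For a pointed space $Y$ with an action of a group $K$, we write $Y_{hK}=(Y\wedge EK_+)/K$.

We will use the following observation twice. Two bipartitions of a finite set $S$ into nonempty parts are \emph{compatible} if a part of one is contained in a part of the other. Sets of pairwise compatible bipartitions correspond to trees with the elements of $S$ distributed among the vertices, such that each unoccupied vertex has valence at least $3$. Omitting a bipartition contracts an edge. A bipartition with a singleton part is compatible with all others. Hence, if a collection of bipartitions includes one with a singleton part, then its compatible subsets form a simplicial cone, and the augmented chain complex is acyclic.

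\begin{proposition}\label{prop:connectivity}
We have $\rH_k(X;\Z)=0$ for $k\leq 2g-3$.
\end{proposition}

\noindent The homotopy type of the boundary of Outer space is discussed in \cite{BG, Vogtmann, Bruck}, and an analogous statement for disc systems is due to Petersen and Wade \cite{PW}. We need only this homological statement. The proof deletes a base vertex, a familiar device for graph complexes.

\begin{proof}
Let $\cK(h,n)$ be the chain complex of free abelian groups on the marked graphs of type $(h,n)$, graded by the number of edges and oriented by orderings of the edges. The differential is the signed sum of the contractions of non-loop edges. Thus $\cK(g,0)$ is the reduced chain complex of $X$, shifted up by one. We prove, by induction on $h$, that
\begin{equation}\label{eq:range}
H_e(\cK(h,n))=0\quad\text{for } e<2h-3+\max\{n,2\}.
\end{equation}
This is clear for the types $(0,3)$ and $(1,1)$.

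First consider the effect of adding a leg. A marked graph of type $(h,n+1)$ is the same as a marked graph $G$ of type $(h,n)$ together with the vertex, edge, or leg of its universal cover $T$ at which the last leg is attached. Filter $\cK(h,n+1)$ by $|E(G)|$. The summand of the associated graded indexed by $G$ is a shift of the chain complex of $(T,\partial T)$, where $\partial T$ is the set of ends of legs. Its homology is $\Z$ in degree $0$ if $n=0$, and is the free abelian group $\rH_0(\partial T)$ in degree $1$ if $n\geq1$. The markings identify these groups for all $G$, compatibly with contractions. Hence $\cK(h,1)$ and $\cK(h,0)$ have the same homology for $h\geq2$. For $n\geq1$, the group $H_e(\cK(h,n+1))$ is a direct sum of copies of $H_{e-1}(\cK(h,n))$. It therefore suffices to prove \eqref{eq:range} for $n=1$ and $h\geq2$, assuming it in all smaller genera.

Let $v$ be the vertex carrying the leg, and let $G-v$ be the space obtained by deleting $v$ and the leg. The graphs for which $G-v$ is disconnected span a subcomplex $\cK'$. We claim that $\cK'$ is acyclic. Filter it by the number of edges that are not bridges. The associated graded is a direct sum over the bridgeless marked graphs $\overline G$ in $\cK'$, and each summand is spanned by the expansions of $\overline G$ by bridges. This summand is a tensor product with one factor for each vertex of $\overline G$. The factor at $v$ is the augmented chain complex of compatible bipartitions of the set consisting of the leg and the components of $\overline G-v$, where the leg may not be alone in its part. There are at least two components, so any one of them may be split off by itself. This factor is therefore acyclic, and the claim follows.

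Now filter $\cK(h,1)/\cK'$ by the number $i\geq2$ of half-edges at $v$, which increases when an edge at $v$ is contracted. There are no loops at $v$, since $G-v$ is connected and $h\geq2$. Deleting $v$ thus leaves a graph of type $(h-i+1,i)$ with unordered legs. Let $\Pi$ be the group of homotopy classes of self-equivalences of the fixed graph of this type that permute the ends of the legs. Gluing these ends together gives a homomorphism $\Pi\to\Aut(F_h)$. The $i$th graded piece is the complex of $\Pi$-coinvariants of
\[
\cK(h-i+1,i)\otimes\Z[\Aut(F_h)]\otimes\mathrm{sgn},
\]
shifted up by $i$, where $\mathrm{sgn}$ is the sign of the permutation of the legs. The stabilizer in $\Pi$ of a marked graph is a finite group of graph automorphisms, and it injects into $\Aut(F_h)$. So the displayed complex consists of free $\Z\Pi$-modules, and its coinvariants inherit the vanishing range \eqref{eq:range}. The $i$th graded piece therefore has no homology below degree $i+2(h-i+1)-3+i=2h-1$, as required.
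\end{proof}

\section{How fixed cycles affect the homology of fixed loci}\label{sec:fixed}

Let $H<\Gamma$ be finite, with preimage $\Lambda<\Aut(F)$, and let $G$ be an $H$-invariant marked graph. Then $\Lambda$ is the group of all lifts of elements of $H$ to the universal cover $T$ of $G$, and it acts on $T$ with finite stabilizers. For $\gamma\in H$, each component of $G^\gamma$ is the quotient of the fixed tree of a finite order lift $\tilde\gamma$ by the centralizer of $\tilde\gamma$ in $F$. So whether $G^\gamma$ contains a cycle does not depend on $G$.

\begin{definition}
A nontrivial element $\gamma\in\Gamma$ of finite order is \emph{wild} if some finite order lift of $\gamma$ to $\Aut(F)$ fixes a nontrivial element of $F$. Equivalently, $G^\gamma$ contains a cycle for each invariant marked graph $G$. A finite subgroup is \emph{tame} if it has no wild elements.
\end{definition}

\begin{example}
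Reversing one petal of a rose is wild. The group of rotations of a wheel graph is tame, since its nontrivial elements fix only the hub.
\end{example}

\begin{theorem}\label{thm:wild}
Let $H<\Gamma$ be finite.
\begin{enumerate}
\item If a wild element generates a normal subgroup of $H$, then $\rH_*(X^H;\Z)=0$.
\item If $H$ is a $p$-group that is not tame, then $\rH_*(X^H;\Fp)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\gamma$ be a wild element generating a normal subgroup. For an $H$-invariant marked graph $G$, let $R$ be the core of $G^\gamma$, i.e., its largest subgraph in which every vertex has valence at least $2$. Then $R$ is nonempty and $H$-invariant, and $R\neq G$. If an invariant forest $O$ is contracted, then the core of $(G/O)^\gamma$ is the image of $R$. Indeed, a finite order automorphism of a tree has a nonempty connected fixed set, so $G^\gamma\to(G/O)^\gamma$ is the collapse of a forest.

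Call an edge a \emph{stalk} if it has an endpoint $x\in R$ at which it supplies the only half-edge outside $R$. A stalk is fixed pointwise by $\gamma$. By the maximality of $R$, its other endpoint is not in $R$ and is not shared with another stalk. So the stalks are disjoint, and any invariant set of them can be contracted. Contracting the stalk at $x$ leaves at least two half-edges outside $R$ at $x$. Conversely, if $x\in R$ has at least two half-edges outside $R$, we can move all of them to the far end of a new stalk. Doing this along the $H$-orbit of $x$ gives another $H$-invariant marked graph.

Filter the reduced chain complex of $X^H$ lexicographically by the pair
\[
\bigl(\,|E(R)|,\ \text{the number of edges that are not stalks}\,\bigr).
\]
Contracting an orbit of edges in $R$ lowers the first entry. Contracting an orbit of non-stalk edges outside $R$ preserves the first entry and takes stalks to stalks, so it lowers the second. Contracting an orbit of stalks preserves both entries. The associated graded is therefore a direct sum over the $H$-invariant marked graphs without stalks. The summand for such a graph is a shifted tensor product of copies of the acyclic complex $\Z\xrightarrow{\sim}\Z$, one for each orbit of vertices of $R$ that meet an edge outside $R$. There is at least one such orbit, because $G$ is connected and $R\neq G$. This proves (1).

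For (2), choose a wild $\gamma\in H$ and a chain $\langle\gamma\rangle=H_0<H_1<\cdots<H_r=H$ in which each group is normal of index $p$ in the next. The space $X^{H_0}$ is acyclic by (1). Smith's theorem says that the fixed set of a cellular action of $\Z/p$ on a finite-dimensional $\Fp$-acyclic complex is $\Fp$-acyclic \cite[Chapter~III]{Bredon}. Apply it $r$ times.
\end{proof}

Tame actions, on the other hand, are scarce. All implied constants in the rest of this section and in Section~\ref{sec:filtration} are absolute.

\begin{proposition}\label{prop:count}
Let $q\geq2$. The number of $\Gamma$-orbits of pairs $(G,H)$, where $G$ is a marked graph and $H\leq\Aut(G)$ is tame and nilpotent of order $q$, is at most $e^{O(g)}g^{g/q}$. There are no such pairs unless $q\leq6(g-1)$.
\end{proposition}

\begin{proof}
We are counting isomorphism classes of unmarked pairs $(G,H)$. Subdivide each edge at its midpoint, and let $\Lambda$ act on $T$ as above. A nontrivial finite subgroup $B<\Lambda$ embeds in $H$, so it is nilpotent. Its fixed tree is nonempty, and it is finite because $H$ is tame. The normalizer of $B$ preserves this tree and hence is finite.

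It follows that distinct maximal finite subgroups of $\Lambda$ intersect trivially. If not, choose two of them, $A$ and $A'$, with $B=A\cap A'$ as large as possible. Let $A''$ be a maximal finite subgroup containing the normalizer of $B$. Since $A$ is nilpotent, $A\cap A''$ is strictly larger than $B$, so $A=A''$. Likewise $A'=A''$, a contradiction.

Call a point of $T$ \emph{singular} if its stabilizer is nontrivial. The singular set is thus a disjoint union of finite trees, one for each nontrivial maximal finite subgroup $A$. The tree belonging to $A$ has stabilizer $A$ and contains a vertex fixed by $A$, which we take as its root. Stabilizers decrease along paths leading away from the root. In the quotient graph $Q=G/H$, the singular set consists of $n\geq0$ disjoint rooted trees, with groups $A_1,\dots,A_n$. If $Q$ has first Betti number $h$, then comparing Euler characteristics gives
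\[
\frac{g-1}{q}=h-1+\sum_{i=1}^n\Bigl(1-\frac1{|A_i|}\Bigr).
\]
A positive number of the form on the right is at least $1/6$. So $q\leq6(g-1)$ and $h\leq1+g/q$.

We claim that $Q$ has $O((g/q)\log q)$ edges. It has at most $6g/q$ nonsingular edges. Every singular tree meets a nonsingular edge, and so does each of its leaves other than the root. Hence only $O(g/q)$ singular vertices are roots, branch points of the singular trees, or endpoints of nonsingular edges. Any other singular vertex is either a midpoint or has a single orbit of at least two outward edges in $T$. In the latter case the stabilizer drops strictly, which can happen at most $\log_2q$ times along an outward path. This proves the claim.

The pair $(G,H)$ is determined by the following data: the graph $Q$, the abstract group $H$, a subgroup of $H$ for each vertex and edge of $Q$, and an element of $H$ for each incidence in $Q$. Counting polycyclic presentations shows that there are at most $q^{O(\log^2q)}$ choices for $H$, and each has at most $q^{\log_2q}$ subgroups. So for a given $Q$ there are $\exp O((g/q)\log^3q)=e^{O(g)}$ choices. Finally, $Q$ has $v\leq6g$ vertices and is obtained by adding $h$ edges to a tree. For given $v$ and $h\geq 1$, the number of possibilities is at most
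\[
4^v\binom{v^2+h-1}{h}\leq e^{O(g)}(g^2/h)^h\leq e^{O(g)}g^h,
\]
since $(g/h)^h\leq e^g$. For $h=0$ it is at most $4^v$. The proposition follows from $h\leq1+g/q$.
\end{proof}

\section{Computing homology using the filtration by isotropy}\label{sec:filtration}

Fix a prime $p$. Let $\cE_j$ be the classifying space for the family of $p$-subgroups of $\Gamma$ of order at most $p^j$. This is a $\Gamma$-CW complex whose $H$-fixed set is contractible if $H$ is in the family and is empty otherwise \cite{Luck}. We may assume that $\cE_{j-1}$ is a subcomplex of $\cE_j$. Set
\[
X_j=(X\wedge\cE_{j+})/\Gamma\qquad\text{and}\qquad D_j=\cE_j/\cE_{j-1}.
\]
For a subgroup $P<\Gamma$ of order $p^j>1$, with normalizer $N(P)$ and $W(P)=N(P)/P$, define
\[
L_P=\bigl(X^P\wedge(D_j/P)\bigr)_{hW(P)}.
\]

\begin{proposition}\label{prop:filtration}
The filtration $X_0\subset X_1\subset\cdots$ has the following properties.
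\begin{enumerate}
\item $\rH_k(X_0;\Z)=0$ for $k\leq2g-3$.
\item For large $j$, the map $X_j\to X/\Gamma$ is an isomorphism on $\Fp$-homology.
\item $X_j/X_{j-1}\simeq\bigvee_{(P)}L_P$, where $P$ runs over the conjugacy classes of subgroups of order $p^j$.
\item If $|C|=p$, then $L_C$ is equivalent to the mapping cone of $X^C_{hN(C)}\to X^C_{hW(C)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $X_0=X_{h\Gamma}$, part (1) follows from Proposition~\ref{prop:connectivity}.

For (2), take $j$ so large that the family contains a Sylow $p$-subgroup $S$ of each group $H$ that stabilizes a point of Outer space. Then $\cE_j/S$ is contractible, so $\cE_j/H$ is $\Fp$-acyclic by the transfer. Now use induction on the equivariant cells of $X$.

For (3), consider the $\Gamma$-map $\bigvee_PX^P\wedge EW(P)_+\to X$, with the wedge taken over all subgroups of order $p^j$. If $|H|=p^j$, then only the summand $P=H$ has $H$-fixed points other than the base point, so the map is an equivalence on $H$-fixed sets. For every other subgroup $H$, the space $D_j^H$ is contractible. The map therefore becomes a $\Gamma$-homotopy equivalence after smashing with $D_j$. Passing to orbits gives (3).

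For (4), note that $EW(C)\times\cE_0$ is a free contractible $N(C)$-space, and that the projection $EW(C)\times\cE_1\to EW(C)$ is an $N(C)$-homotopy equivalence.
\end{proof}

\begin{theorem}\label{thm:layers}
For every $j\geq1$,
\[
\sum_{k\leq3g}\dim\rH_k(X_j/X_{j-1};\Fp)\leq e^{O(g)}g^{g/p^j}.
\]
Moreover, $\rH_k(X_j/X_{j-1};\Fp)=0$ unless $g/(k+1)\leq p^j\leq6(g-1)$.
\end{theorem}

\begin{proof}
If $P$ is not tame, then $X^P$ is $\Fp$-acyclic by Theorem~\ref{thm:wild}, and hence so is $L_P$. So we need only consider tame subgroups $P$ of order $q=p^j$. By Proposition~\ref{prop:count}, we may assume that $q\leq6(g-1)$. Every graph has at least $g$ edges, so every cell of $X^P$ has dimension at least $g/q-1$. This proves the last assertion.

Filter $L_P$ by the dimension of the cells of $X^P$. The $W(P)$-orbits of cells, as $P$ runs over the tame conjugacy classes, are among the orbits counted in Proposition~\ref{prop:count}. It thus suffices to show that each orbit contributes at most $e^{O(g)}$ in degrees up to $3g$. The contribution of $\sigma_G^P$ is bounded by
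\[
\sum_{r,s\leq3g}\dim H_r\bigl(K;\rH_s(D_j/P;\Fp)\otimes\mathrm{or}\bigr),
\]
where $K=N_{\Aut(G)}(P)/P$ and $\mathrm{or}$ is the orientation character of the cell.

The order of $K$ divides $(6g)!$, so a Sylow $p$-subgroup of $K$ has order $p^\ell$ with $\ell\leq6g$. For any $\Fp K$-module $M$ we have $\dim H_r(K;M)\leq2^{r+\ell}\dim M$. To see this, restrict to the Sylow subgroup and filter $M$ by trivial modules. The spectral sequences of a central series then bound the Poincar\'e series with trivial coefficients by $(1-t)^{-\ell}$.

It remains to bound the homology of $D_j/P$. As a $P$-space, $D_j$ is the unreduced suspension of the classifying space for the family of proper subgroups of $P$. It is therefore equivalent to the smash product of the unreduced suspensions of the spaces $E(P/P')$, over the maximal subgroups $P'<P$. There are at most $q/(p-1)$ factors. Apart from the base point, each factor has an equivariant cell structure with one $0$-cell and $p$ cells in each positive dimension. Evaluating the generating function for the cells at $1/2$ shows that the smash product has at most $2^s(1+p)^{q/(p-1)}\leq2^s3^q$ cells of dimension $s$. This is $e^{O(g)}$ for $s\leq3g$.
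\end{proof}

\section{Quotients by a group of prime order}\label{sec:cyclic}

In this section the prime $p$ is fixed, and implied constants may depend on $p$. We assume that $g$ is large, and that $g$ is even if $p$ is odd. Choose an integer $m$, and set
\[
n=pm-g+1\qquad\text{and}\qquad h=m-n+1,
\]
as follows. If $p$ is odd, take $m$ prime to $p$ with $1\leq n\leq2p$. If $p=2$, take $1\leq n\leq8$, with $m\equiv2\pmod4$ for even $g$ and $m\equiv3\pmod4$ for odd $g$. In every case $h$ is even and $h=g/p+O(1)$. Put $d=3h+2n-4$. A direct computation gives
\begin{equation}\label{eq:d}
d+2\leq3g/p+4.
\end{equation}

Let $Q$ be a graph of type $(h,n)$, and regard its legs as unlabeled edges ending in leaves. A principal $\Z/p$-bundle over the complement of the leaves extends to a branched cover $G\to Q$ with one point over each leaf. The graph $G$ is connected and has genus $g$. When $p=2$, we regard the points over the leaves as midpoints of reversed edges. Call $G$, with its action of $\Z/p$, a \emph{leaf cover}.

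The generators of the deck groups of all leaf covers define a single conjugacy class in $\Gamma$. Indeed, this class depends only on the homomorphism $F_h*(\Z/p)^{*n}\to\Z/p$ that defines the cover. The homomorphism is injective on each finite factor, and $n\geq1$. After an automorphism of the free product, it is therefore the identity on each finite factor and is trivial on $F_h$.

Let $C$ be generated by an element of this class. Write $N$ for its normalizer and $Z$ for its centralizer. The group $C$ is tame. For every $C$-invariant marked graph $G$, the quotient $G/C$ has first Betti number $h$, and $G^C$ is a forest with $n$ components.

\begin{lemma}\label{lem:leaves}
The cells of $X^C$ that are not leaf covers form, together with the base point, an acyclic $N$-invariant subcomplex $X'$. The quotient $Y=X^C/X'$ has dimension at most $d$.
\end{lemma}

\begin{proof}
Define the \emph{degree} of a component of $G^C$ to be the number of $C$-orbits of directions leaving it. A component of degree $1$ is a single point, since each leaf of a fixed tree must meet an edge that is not fixed. So the leaf covers are exactly the graphs in which all degrees are $1$. Degrees do not decrease when an invariant forest is contracted, and hence $X'$ is a subcomplex.

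Filter its chain complex by the number of edges that are not fixed pointwise. The associated graded is a direct sum over the graphs in $X'$ with no such fixed edges, and each summand is spanned by the expansions of the fixed vertices into fixed trees. This summand is a tensor product. The factor at a fixed vertex is the augmented chain complex of compatible bipartitions of the set of $C$-orbits of half-edges at that vertex. Some vertex has degree at least $2$, and its factor is acyclic, as observed in Section~\ref{sec:outer}.

Finally, a graph of type $(h,n)$ has at most $3h-3+2n$ edges and legs in total.
\end{proof}

\begin{proposition}\label{prop:euler}
The reduced Euler characteristic of $X^C/Z$ has absolute value at least $e^{-O(g)}g^{g/p}$.
\end{proposition}

\begin{proof}
Suppose that a subgroup $K<\Gamma$ acts on one of our pointed complexes $V$ with finitely many orbits of cells. Set
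\[
e(V,K)=\sum_{\sigma}\frac{(-1)^{\dim\sigma}}{|K_\sigma|},
\]
summed over representatives of the orbits. If $K'\leq K$ is torsion-free of finite index, then $e(V,K)=\widetilde\chi(V/K')/[K:K']$. Such a subgroup exists, and it acts freely away from the base point. So $e(V,K)=0$ whenever $V$ is acyclic.

Averaging the orientation character of each cell gives the usual formula
\begin{equation}\label{eq:brown}
\widetilde\chi(X^C/Z)=\sum_\sigma\frac1{|Z_\sigma|}\sum_{\gamma\in Z_\sigma}(-1)^{\dim\sigma^\gamma}=\sum_{(\gamma)}e\bigl(X^{\langle C,\gamma\rangle},Z_\gamma\bigr).
\end{equation}
Here $\sigma$ runs over the $Z$-orbits of cells of $X^C$, the last sum runs over the conjugacy classes of finite order elements of $Z$, and $Z_\gamma$ is the centralizer of $\gamma$ in $Z$.

The group $\langle C,\gamma\rangle$ is abelian. If it is not tame, then its term vanishes by Theorem~\ref{thm:wild}(1). Next consider the terms for which it is tame and strictly larger than $C$. In the middle expression of \eqref{eq:brown}, each $\sigma$ contributes at most $1$ in absolute value to these terms. It contributes only if its graph admits a tame abelian group of order at least $2p$ containing $C$. By Proposition~\ref{prop:count}, these terms total at most $e^{O(g)}g^{g/2p}$ in absolute value.

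The terms with $\gamma\in C$ add up to $p\cdot e(X^C,Z)$, which equals $p\cdot e(Y,Z)$ by Lemma~\ref{lem:leaves}. The $Z$-orbits of cells of $Y$ are the isomorphism classes of leaf covers, and their stabilizers are the automorphism groups of the covers. The principal $\Z/p$-bundles over a given $Q$, each weighted by the inverse of its number of automorphisms, have total weight $p^{h-1}$. Therefore
\begin{equation}\label{eq:bernoulli}
p\cdot e(Y,Z)=\pm\frac{p^h}{n!}\sum_Q\frac{(-1)^{|E(Q)|}}{|\Aut(Q)|}=\pm\frac{p^h}{n!}\cdot\frac{(h+n-2)!}{h!}\,B_h,
\end{equation}
where $Q$ runs over the isomorphism classes of graphs of type $(h,n)$ and $B_h$ is the Bernoulli number. The evaluation of the sum is \cite[Proposition~10.1]{CFGP}, which extends a formula of Kontsevich for $n=0$ \cite{Kontsevich}. Since $h$ is even, $|B_h|\geq2\,h!/(2\pi)^h$. So \eqref{eq:bernoulli} has absolute value at least $e^{-O(g)}g^{g/p}$, and it dominates the other terms.
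\end{proof}

The extension of $Z/C$ by $C$ need not split, so the homology of $X^C/Z$ does not pass directly to $L_C$. Our choice of $m$ provides a substitute for a splitting.

\begin{lemma}\label{lem:class}
The restriction $H^2(Z;\Fp)\to H^2(C;\Fp)$ is surjective.
\end{lemma}

\begin{proof}
The representation $H_1(F;\Q)$ of $C$ has invariants of dimension $h$. So each nontrivial character of $C$ occurs in its complexification with multiplicity $(g-h)/(p-1)=m$, and $Z$ acts on each eigenspace. For odd $p$, the first Chern class of a nontrivial eigenspace restricts to $m$ times a generator of $H^2(C;\Fp)$. For $p=2$, the second Stiefel--Whitney class of the real $(-1)$-eigenspace restricts to $\binom m2$ times the generator. Both coefficients are prime to $p$.
\end{proof}

\begin{theorem}\label{thm:lower}
There is an integer $i$ with $0\leq i\leq d$ such that, for every $j_0\geq1$,
\[
\sum_{j=j_0}^{j_0+p-2}\dim\rH_{i+2j+1}(L_C;\Fp)\geq e^{-O(g)}g^{g/p}.
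\]
\end{theorem}

\begin{proof}
We use cohomology with coefficients in $\Fp$. Set
\[
M^i=\rH^i\bigl(X^C_{h(Z/C)}\bigr),\qquad b_i=\dim M^i,\qquad s_i=b_0+\cdots+b_i,
\]
with $s_{-1}=0$. The space $X^C_{h(Z/C)}$ has finite type. Its rational cohomology is that of $X^C/Z$, which vanishes above degree $d$ by Lemma~\ref{lem:leaves}. So Proposition~\ref{prop:euler} and the universal coefficient theorem give $s_d\geq e^{-O(g)}g^{g/p}$.

Consider the spectral sequence
\[
E_2^{i,l}=M^i\otimes H^l(C)\ \Longrightarrow\ \rH^{i+l}(X^C_{hZ}).
\]
It is a module over the spectral sequence of the central extension $C\to Z\to Z/C$. By Lemma~\ref{lem:class}, a generator $t\in H^2(C)$ is a permanent cycle in the latter. Hence $E_2^{i,2j}=M^i\otimes t^j$ consists of permanent cycles. The differentials that hit this position come from distinct columns to its left, so their images have total dimension at most $s_{i-1}$.

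The group $U=N/Z$ is a subgroup of $\Aut(C)$. It acts on the spectral sequence, and it acts on $t$ by a faithful character. Since $|U|$ divides $p-1$, every $\Fp U$-module is a sum of characters, and taking $U$-invariants is exact. As $j$ runs through $p-1$ consecutive integers, the classes $t^j$ realize every character of $U$. Therefore
\begin{equation}\label{eq:survive}
\sum_{j=j_0}^{j_0+p-2}\dim\bigl(E_\infty^{i,2j}\bigr)^U\geq b_i-(p-1)s_{i-1}=s_i-p\,s_{i-1}.
\end{equation}

The map $\rH^k(X^C_{h(N/C)})\to\rH^k(X^C_{hN})$ is obtained from the edge homomorphism by taking $U$-invariants. Its cokernel thus has dimension $\sum_{l\geq1}\dim(E_\infty^{k-l,l})^U$, and this cokernel injects into $\rH^{k+1}(L_C)$. So the sum in the statement is at least the right side of \eqref{eq:survive}.

Let $\mu$ be the maximum of $s_i-p\,s_{i-1}$ for $0\leq i\leq d$. Then $s_i\leq p\,s_{i-1}+\mu$ for all such $i$, and so $s_d\leq p^{d+1}\mu$. Since $d=O(g)$, any $i$ that attains the maximum has the required property.
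\end{proof}

\section{Applications to moduli spaces of tropical curves}\label{sec:applications}

We first bound the exponent of $T_g$. The kernel $\Gamma'$ of $\Gamma\to\mathrm{GL}_g(\Z/3)$ is torsion-free, so $X/\Gamma'\simeq X_{h\Gamma'}$. By Proposition~\ref{prop:connectivity}, this space has no reduced homology in degrees at most $2g-3$. The transfer and \eqref{eq:quotient} then show that $T_g$ is annihilated by $[\Gamma:\Gamma']\leq3^{g^2}$. In particular, $T_g$ is finite. Writing $t_k$ for the $p$-rank of $\rH_k(\Delta_g;\Z)$, we have
\begin{equation}\label{eq:uct}
\dim\rH_k(\Delta_g;\Fp)=t_k+t_{k-1}\quad\text{for }k\leq2g-3.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $k\leq2g-3$. By Proposition~\ref{prop:filtration},
\[
\rH_k(X_1;\Fp)\cong\rH_k(X_1/X_0;\Fp)\cong\bigoplus_{(C)}\rH_k(L_C;\Fp).
\]
The map in the statement is induced by $X_1\to X/\Gamma\simeq\Delta_g$. By Proposition~\ref{prop:filtration}(2), its kernel and cokernel have dimension at most the total dimension of the homology of the quotients $X_j/X_{j-1}$, for $j\geq2$, in degrees $k$ and $k+1$. By Theorem~\ref{thm:layers}, only $O(\log g)$ of these quotients contribute, and each contributes at most $e^{O(g)}g^{g/p^2}$. The final assertion is Theorem~\ref{thm:wild}(1).
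\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
Proposition~\ref{prop:filtration} and Theorem~\ref{thm:layers}, now summed over $j\geq1$, give
\begin{equation}\label{eq:upper}
\dim\rH_k(\Delta_g;\Fp)\leq e^{O(g)}\min\{g^{g/p},\,g^{k+1}\}\quad\text{for }k\leq2g-3,
\end{equation}
with an absolute implied constant. Together with \eqref{eq:uct}, this proves (1).

For (2), take $C$ and $i$ as in Theorem~\ref{thm:lower}. By \eqref{eq:d}, any $2p-1$ consecutive integers in the given interval include $2p-2$ consecutive integers starting at $i+2j_0$, for some $j_0\geq1$. By \eqref{eq:uct}, the sum of the $t_k$ over these $2p-2$ degrees is
\[
\sum_{j=j_0}^{j_0+p-2}\dim\rH_{i+2j+1}(\Delta_g;\Fp).
\]
By Theorems~\ref{thm:structure} and~\ref{thm:lower}, this is at least $e^{-O(g)}g^{g/p}-e^{O(g)}g^{g/p^2}$, with constants depending only on $p$. The first term dominates for large $g$, so one of these $t_k$ is at least $e^{-O(g)}g^{g/p}$.
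\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
The rank of $T_g$ is the maximum of its $p$-ranks. The upper bound on the rank is Theorem~\ref{thm:primes}(1). The lower bound is Theorem~\ref{thm:primes}(2) for $p=2$, which holds for both parities of $g$. The bounds on $\log|T_g|$ follow, since $2^{\rank T_g}\leq|T_g|\leq3^{g^2\rank T_g}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alpha}]
The upper bound follows from \eqref{eq:uct} and \eqref{eq:upper}. For the lower bound, Bertrand's postulate gives a prime $p$ with $3/\alpha<p\leq6/\alpha$. For large $g$, the interval $[\,3g/p+4,\ \alpha g\,]$ contains $2p-1$ consecutive integers, and Theorem~\ref{thm:primes}(2) applies.
\end{proof}

\begin{thebibliography}{CFGP}

\bibitem[ACP]{ACP} D.~Allcock, D.~Corey, and S.~Payne, \emph{Tropical moduli spaces as symmetric $\Delta$-complexes}, Bull. Lond. Math. Soc. \textbf{54} (2022); arXiv:1908.08171.

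\bibitem[AP]{AP} N.~Andrew and I.~Patchkoria, \emph{On the Farrell--Tate $K$-theory of $\Out(F_n)$}, arXiv:2505.21803.

\bibitem[Bor]{Borinsky} M.~Borinsky, \emph{On the Euler characteristic of the commutative graph complex and the top weight cohomology of $\mathcal M_g$}, with an appendix by D.~Zagier, arXiv:2405.04190.

\bibitem[Bre]{Bredon} G.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[Br\"u]{Bruck} B.~Br\"uck, \emph{Bond thickenings of the simplicial boundary of Outer space}, arXiv:2608.04456.

\bibitem[BG]{BG} B.~Br\"uck and R.~Gupta, \emph{Homotopy type of the complex of free factors of a free group}, arXiv:1810.09380.

\bibitem[Cha]{Chan} M.~Chan, \emph{Topology of the tropical moduli spaces $M_{2,n}$}, arXiv:1507.03878.

\bibitem[CFGP]{CFGP} M.~Chan, C.~Faber, S.~Galatius, and S.~Payne, \emph{The $S_n$-equivariant top weight Euler characteristic of $M_{g,n}$}, arXiv:1904.06367.

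\bibitem[CGP1]{CGP1} M.~Chan, S.~Galatius, and S.~Payne, \emph{Tropical curves, graph complexes, and top weight cohomology of $\mathcal M_g$}, J. Amer. Math. Soc. \textbf{34} (2021), 565--594.

\bibitem[CGP2]{CGP2} M.~Chan, S.~Galatius, and S.~Payne, \emph{Topology of moduli spaces of tropical curves with marked points}, arXiv:1903.07187.

\bibitem[CGV]{CGV} J.~Conant, F.~Gerlits, and K.~Vogtmann, \emph{Cut vertices in commutative graphs}, Q. J. Math. \textbf{56} (2005), 321--336.

\bibitem[CV]{CV} M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. \textbf{84} (1986), 91--119.

\bibitem[GH]{GH} H.~Glover and H.-W.~Henn, \emph{On the mod-$p$ cohomology of $\Out(F_{2(p-1)})$}, arXiv:0811.0236.

\bibitem[Kon]{Kontsevich} M.~Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

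\bibitem[KV]{KV} S.~Krsti\'c and K.~Vogtmann, \emph{Equivariant outer space and automorphisms of free-by-finite groups}, Comment. Math. Helv. \textbf{68} (1993), 216--262.

\bibitem[L\"uc]{Luck} W.~L\"uck, \emph{Survey on classifying spaces for families of subgroups}, Progr. Math. \textbf{248}, Birkh\"auser, 2005, 269--322.

\bibitem[PW]{PW} D.~Petersen and R.~Wade, \emph{The handlebody group is a virtual duality group}, preprint, 2024.

\bibitem[Vog]{Vogtmann} K.~Vogtmann, \emph{The boundary of bordified Outer space}, arXiv:2404.11371.

\bibitem[Wil]{Willwacher} T.~Willwacher, \emph{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. \textbf{200} (2015), 671--760.

\end{thebibliography}

\end{document}
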